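\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
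\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\ctr}{\mathbin{\lrcorner}}

\title{Flips for spaces of quadrics via factorization of equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Shah has extended the Galkin--Shinder--Voisin flip to Hilbert squares of del Pezzo varieties of degree at least $3$, and to Hilbert schemes of quadrics on cubics, on intersections of two quadrics and on linear sections of $\Gr(2,5)$.

We deduce all of these flips from one elementary lemma. On the linear span of a quadric $\{q=0\}\subset X$, the equations of $X$ factor as $f=q\psi$. One side of the flip remembers $q$ and the other remembers $\psi$. The two blowups are closures of the same graph, and a dimension count carries smoothness from either side to the other.
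\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection*{Conventions}
Schemes are of finite type over $\bbC$, and $\bbP(\cE)$ parametrizes lines in $\cE$. Pullbacks of bundles are left out of the notation. The empty scheme counts as smooth of every dimension.

\subsection{The flips}
Let $X\subset\bbP(V)$ be a projective variety, and write $F_k(X)$ and $G_k(X)$ for its Hilbert schemes of $k$-planes and of $k$-dimensional quadrics, so that $G_0(X)=X^{[2]}$. If $X$ is a smooth cubic, two general points of $X$ determine a line together with a third point of $X$ on it. The resulting birational transformation of $X^{[2]}$ was studied by Galkin--Shinder \cite{GS} and Voisin \cite{Voi}, and Belmans--Fu--Raedschelders \cite{BFR} proved that it is a standard flip.

The purpose of this paper is to give a short common proof of two generalizations due to Shah \cite[Theorems 1 and 2]{Sha}. Below, $\cU$ is the tautological subbundle on $\Gr(k+2,V)\supset F_{k+1}(X)$. The first theorem concerns $k=0$ and is proved in Section \ref{sec:factor}.

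\begin{theorem}\label{thm:square}
Let $(X,H)$ be a del Pezzo variety of degree at least $3$, embedded by the very ample divisor $H$. There are a smooth projective variety $Y'$ and a standard flip
\[
\begin{tikzcd}
\bbP(\Sym^2\cU^\vee)\arrow[r,hook]\arrow[d] & X^{[2]}\arrow[r,leftrightarrow,dashed,"\text{flip}"] & Y' & \bbP(\cK)\arrow[l,hook']\arrow[d]\\
F_1(X) & & & F_1(X)
\end{tikzcd}
\]
with $\cK$ of rank $2$. Consequently $\Db(F_1(X))$ is a semiorthogonal component of $\Db(X^{[2]})$.
\end{theorem}

The second allows any $k\geq0$ and identifies the other side of the flip. Fuller statements, including the centers, are given in Section \ref{sec:cases}.

\begin{theorem}[Theorems \ref{thm:cubic}, \ref{thm:quartic} and \ref{thm:quintic}]\label{thm:main}
Let $X$ be a del Pezzo variety of degree $3$, $4$ or $5$.
\begin{enumerate}[(a)]
\item If $X$ is a general cubic, a standard flip relates $G_k(X)$ to the projectivization of the tautological quotient bundle $\cQ_{k+1}$ on $F_k(X)$.
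\item If $X$ is any smooth complete intersection of two quadrics, a standard flip relates $G_k(X)$ to the relative orthogonal Grassmannian $\OGr(k+2,\fQ)$ of the pencil $\fQ\to\bbP^1$.
\item Let $X=\Gr(2,V_5)\cap\bbP(W)$ be a smooth transverse linear section, let $\cR_4$ be the tautological subbundle on $\Gr(4,V_5)$, and put $Y'=\Gr_{\Gr(4,V_5)}(k+2,\bw2\cR_4\cap W)$. For $k=0,1$ a standard flip relates $G_k(X)$ to $Y'$. For $k=2$ we have $G_2(X)\simeq Y'\sqcup\bbP_{F_3(X)}(\Sym^2\cU^\vee)$, and for $k\geq3$ we have $G_k(X)\simeq Y'$.
\end{enumerate}
\end{theorem}

In \cite{Sha} the two theorems have separate proofs. The first rests on a computation of normal bundles of Hilbert squares through equivariant derived categories, followed by the contraction theorems of Fujiki--Nakano and Mori. For the second, in each of the three cases one constructs inverse maps on open sets and proves that $H^1(\cN_{\Sigma/X})=0$ for the remaining quadrics $\Sigma$. The blowups are then compared by purity of the exceptional locus.

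Here Lemma \ref{lem:flip} replaces all of these steps. We define both sides of the flip, for an arbitrary $X$, by the equation $f=q\psi$. On each side the center is the zero scheme of the other factor. This identifies the two blowups before anything is known about smoothness, and it bounds the tangent spaces along the centers. It then suffices to know that $F_{k+1}(X)$ and \emph{one} of the two sides are smooth of the right dimensions. For Theorem \ref{thm:square} that side is $X^{[2]}$, and we obtain explicit equations for $Y'$. For Theorem \ref{thm:main} it is usually $Y'$.

\begin{remark}\leavevmode
\begin{itemize}
\item Studying $G_k(X)$ through linear spans is the method of Debarre--Kuznetsov \cite{DK24} and of \cite{Sha}. In the three cases of Theorem \ref{thm:main}, our $q$ and $\psi$ are Shah's sections $\mathbf s$ and $\mathbf s'$. There $\mathbf s'$ serves only to invert the birational map on an open set. What we add is the symmetric use of both sections along the centers, and the general definition of $Y'$ by syzygies.
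\item In case (b), Kuznetsov obtained the two sides as Springer resolutions of one degeneracy locus, proved that they are birational, and suggested the flip \cite[Proposition A.7 and Remark A.8]{CT}. For conics, case (c) goes back to \cite{CHL,CL}, and the bundle $\bw2\cR_4\cap W$ is used in \cite{DK24}.
\item The rescaling $(q,\psi)\mapsto(tq,t^{-1}\psi)$ is the familiar local model of a flip \cite{Tha}. A related construction for a map of vector bundles and its dual is studied in \cite{JL}, and syzygies enter the construction of flips along secant varieties in \cite{Ver}. We use no result from these three papers.
\end{itemize}
\end{remark}

\subsection{Derived categories}\label{sec:derived}
Consider a standard flip between $Y$ and $Y'$ whose centers are a $\bbP^{a-1}$-bundle and a $\bbP^{b-1}$-bundle over $F$, with $a>b\geq2$. By \cite[Theorem A]{BFR}, $\Db(Y)$ has a semiorthogonal decomposition into $a-b$ copies of $\Db(F)$ and one copy of $\Db(Y')$. As in \cite{Sha}, the last sentence of Theorem \ref{thm:square} is the case $(a,b)=(3,2)$. Derived categories play no further role.

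\section{Background}
\subsection{Del Pezzo varieties}
A smooth projective variety $X$ of dimension $n\geq2$ with an ample divisor $H$ is \emph{del Pezzo} if $-K_X=(n-1)H$. Its degree is $H^n$. It is classical that $H$ is very ample when $H^n\geq3$; see \cite[Proposition 2.2]{KP}. We need the usual computation for lines, which is also the starting point of \cite[Section 3]{Sha}.

\begin{proposition}\label{prop:lines}
Let $X\subset\bbP(V)$ be a del Pezzo variety with hyperplane class $H$. Then $F_1(X)$ is smooth of dimension $2n-4$, and $h^0(\cN_{X/\bbP(V)}|_\ell(-2))=2$ for every line $\ell\subset X$.
\end{proposition}
\begin{proof}
By adjunction $\cN_{\ell/X}$ has degree $n-3$. The normal bundle sequence
\[0\to\cN_{\ell/X}\to\cO_\ell(1)^{\oplus(\dim V-2)}\to\cN_{X/\bbP(V)}|_\ell\to0\]
therefore gives $\cN_{\ell/X}\simeq\bigoplus_{i=1}^{n-1}\cO(1-c_i)$ with $c_i\geq0$ and $\sum c_i=2$. Hence $h^1(\cN_{\ell/X})=0$ and $h^0(\cN_{\ell/X})=2n-4$, which is the first claim. Twisting the sequence by $\cO(-2)$ makes its middle term acyclic, so $h^0(\cN_{X/\bbP(V)}|_\ell(-2))=h^1(\cN_{\ell/X}(-2))=\sum c_i=2$.
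\end{proof}

\subsection{Hilbert schemes}\label{sec:hilb}
A $k$-dimensional quadric in $\bbP(V)$ is given by a subspace $U\subset V$ of dimension $k+2$ and a nonzero form $q\in\Sym^2U^\vee$ up to scale. Thus $G_k(\bbP(V))=\bbP_{\Gr(k+2,V)}(\Sym^2\cU^\vee)$; see \cite[Section 3]{DK24}. A family of quadrics lies in $X$ exactly when the equations of $X$, restricted to the family of spans, are divisible by $q$. This condition defines the subscheme $G_k(X)$.

If $X$ is a smooth variety of dimension $n$, then $X^{[2]}$ is smooth and irreducible of dimension $2n$.

\subsection{Standard flips and blowups}\label{sec:blowup}
\begin{defn}
Let $Y,Y',F$ be smooth and projective, and let $\cA,\cK$ be vector bundles of positive rank on $F$. A \emph{standard flip} between $Y$ and $Y'$ consists of closed embeddings of the \emph{centers} $Z=\bbP_F(\cA)\subset Y$ and $Z'=\bbP_F(\cK)\subset Y'$, with
\[\cN_{Z/Y}\simeq\cK\otimes\cO_Z(-1),\qquad\cN_{Z'/Y'}\simeq\cA\otimes\cO_{Z'}(-1),\]
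and an isomorphism $\Bl_ZY\simeq\Bl_{Z'}Y'$ under which both exceptional divisors are $Z\times_FZ'$.
\end{defn}
As in \cite{Sha}, $F$ may be empty or disconnected, and the ranks may depend on the component.

Recall how to blow up the zero scheme $Z$ of a section $s$ of a vector bundle $\cE$ on a scheme $T$. The surjection $\Sym\cE^\vee\to\bigoplus_j\cI_Z^j$ embeds $\Bl_ZT$ in $\bbP(\cE)$. Since the complement of a Cartier divisor is schematically dense, $\Bl_ZT$ is \emph{the scheme-theoretic closure of the graph of $[s]$ over $T\setminus Z$}. If $T$ and $Z$ are smooth, restricting the surjection to $Z$ shows that the exceptional divisor is the projectivized image of $ds\colon\cN_{Z/T}\hookrightarrow\cE|_Z$.

\section{Flips via factorization}\label{sec:factor}
\begin{situation}\label{sit}
Fix $k\geq0$, a closed subscheme $X\subset\bbP(V)$, and
\begin{itemize}
\item forms $f_1,\dots,f_m$ of the same degree $e\geq2$ which generate the ideal sheaf $\cI_X$;
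\item a finite, possibly empty, list of homogeneous relations $\sum_ig_{ji}f_i=0$.
\end{itemize}
On $G=\Gr(k+2,V)$ put
\[\cA=\Sym^2\cU^\vee,\qquad\cB=(\Sym^{e-2}\cU^\vee)^{\oplus m},\qquad\cC=(\Sym^e\cU^\vee)^{\oplus m}.\]
The tuple $f=(f_i)$ is a section of $\cC$ with zero scheme $F=F_{k+1}(X)$. The relations define a map $\rho\colon(\psi_i)_i\mapsto(\sum_ig_{ji}\psi_i)_j$ from $\cB$ to a sum of symmetric powers of $\cU^\vee$. For $U\in F$ let $K_U$ be the kernel of $\rho$ on the fiber at $U$.

A polynomial ring has no zero divisors. So, on any scheme over $G$, multiplication by a nowhere vanishing section of $\cA$ or $\cB$ is injective on fibers, and hence is the inclusion of a subbundle. We may therefore define projective schemes
\begin{align*}
Y&=\{(U,[q]) : f\in q\,\cB\}\subset\bbP_G(\cA),\\
Y'&=\{(U,[\psi]) : f\in\cA\,\psi,\ \rho(\psi)=0\}\subset\bbP_G(\cB),
\end{align*}
where the conditions on $f$ mean that it vanishes in the quotient bundles $\cC/q\cB$ and $\cC/\cA\psi$. By Section \ref{sec:hilb}, $Y=G_k(X)$. Finally put $Z=Y\times_GF=\bbP_F(\cA)$ and $Z'=Y'\times_GF$.
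\end{situation}

\begin{lemma}\label{lem:flip}
In Situation \ref{sit} the following hold.
\begin{enumerate}
\item There are isomorphisms $Y\setminus Z\simeq Y'\setminus Z'$ and $\Bl_ZY\simeq\Bl_{Z'}Y'$ over $G$.
\item If $K_U=0$ for all $U\in F$, then $Y\simeq Y'\sqcup Z$. In particular $Y\simeq Y'$ if $F$ is empty.
\item Suppose that $F$ is smooth, that one of $Y,Y'$ is smooth of pure dimension $N$, and that for all $U\in F$ we have $K_U\neq0$ and
\begin{equation}\label{eq:count}
\dim_UF+\rk\cA+\dim K_U-1=N.
\end{equation}
Then the $K_U$ form a vector bundle $\cK$ on $F$, both $Y$ and $Y'$ are smooth of pure dimension $N$, and \textup{(1)} is a standard flip with centers $Z=\bbP_F(\cA)$ and $Z'=\bbP_F(\cK)$. If one of $Y,Y'$ is irreducible, so is the other.
\end{enumerate}
\end{lemma}
\begin{proof}
On each of $Y$ and $Y'$, division by the tautological factor gives a unique factorization
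\[f=q\psi.\]
The new factor is a section $\psi$ of $\cB(-1)$ on $Y$, and a section $q$ of $\cA(-1)$ on $Y'$. Multiplication by the tautological factor is the inclusion of a subbundle, so the new factor has the same zero scheme as $f$. Thus, as schemes,
\begin{equation}\label{eq:centers}
Z=\{\psi=0\}\subset Y,\qquad Z'=\{q=0\}\subset Y'.
\end{equation}
The equation $\rho(\psi)=0$ holds on $Y$ as well as on $Y'$, because on $Y$ we can cancel $q$ in $q\sum_ig_{ji}\psi_i=\sum_ig_{ji}f_i=0$.

(1) Over $G\setminus F$, let $\Gamma\subset\bbP(\cA)\times_G\bbP(\cB)$ be the subscheme on which $q\psi$ and $f$ span the same line subbundle of $\cC$. By the previous paragraph, $\Gamma$ is both the graph of $[\psi]$ over $Y\setminus Z$ and the graph of $[q]$ over $Y'\setminus Z'$. By \eqref{eq:centers} and Section \ref{sec:blowup}, its scheme-theoretic closure $\overline\Gamma$ is both $\Bl_ZY$ and $\Bl_{Z'}Y'$.

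(2) Here $Z'$ is empty, so $Y\setminus Z\simeq Y'$. Near $F$ the map $\rho$ is the inclusion of a subbundle, so $\rho(\psi)=0$ forces $\psi=0$ on a neighborhood of $Z$ in $Y$. By \eqref{eq:centers}, the closed subscheme $Z$ is also an open subscheme.

(3) By \eqref{eq:count}, $\rho$ has locally constant rank on the smooth scheme $F$. Its kernel there is thus a subbundle $\cK\subset\cB|_F$, and $Z'=\bbP_F(\cK)$. So $Z$ and $Z'$ are smooth, of dimensions $N-\rk\cK$ and $N-\rk\cA$. By \eqref{eq:centers}, at points $z\in Z$ and $z'\in Z'$ the differentials of the new factors give injections
\begin{equation}\label{eq:tangent}
d\psi\colon T_zY/T_zZ\hookrightarrow\cK(-1)|_z,\qquad dq\colon T_{z'}Y'/T_{z'}Z'\hookrightarrow\cA(-1)|_{z'}.
\end{equation}
The first lands in $\cK(-1)$ because $\rho(\psi)=0$ and $\psi(z)=0$ imply $\rho\circ d\psi=0$ at $z$. Hence $T_zY$ and $T_{z'}Y'$ have dimension at most $N$, with equality exactly when the corresponding map in \eqref{eq:tangent} is bijective.

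Suppose that $Y$ is smooth of pure dimension $N$. Then $d\psi$ identifies $\cN_{Z/Y}$ with $\cK(-1)$. By Section \ref{sec:blowup} the exceptional divisor $\overline\Gamma\times_GF$ is all of $Z\times_FZ'$, which surjects onto $Z'$. It follows that $Y'\setminus Z'\simeq Y\setminus Z$ is dense in $Y'$, so $Y'$ has pure dimension $N$. The bound on tangent spaces now shows that $Y'$ is smooth along $Z'$, hence everywhere, and that $dq$ identifies $\cN_{Z'/Y'}$ with $\cA(-1)$. This is the standard flip.

If instead $Y'$ is assumed smooth, exchange $(Y,Z,\psi,\cK)$ and $(Y',Z',q,\cA)$ in the last paragraph. In either case $\Gamma$ is dense in both $Y$ and $Y'$, which gives the claim on irreducibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
Take $k=0$, any forms $f_i$ as in Situation \ref{sit}, and a list of relations generating all relations among them. These give a presentation of $\cI_X$. Applying $\Hom(-,\cO_\ell(-2))$ to it, for a line $\ell=\bbP(U)\subset X$, we get
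\[K_U=\Hom(\cI_X,\cO_\ell(-2))=H^0(\cN_{X/\bbP(V)}|_\ell(-2)).\]
By Proposition \ref{prop:lines} this space has dimension $2$, and $F$ is smooth of dimension $2n-4$. Since $Y=X^{[2]}$ is smooth and irreducible of dimension $2n=(2n-4)+3+2-1$, Lemma \ref{lem:flip}(3) gives the flip. The statement on derived categories follows as in Section \ref{sec:derived}.
\end{proof}

\section{Flips in degrees three, four and five}\label{sec:cases}
It remains to recognize $Y'$ in each case and to check \eqref{eq:count}. Call a section of a vector bundle on a smooth variety \emph{transverse} if its differential is surjective at every zero. Equivalently, its zero scheme is smooth of the expected dimension. When no relations are imposed, the count is automatic.

\begin{corollary}\label{cor:ci}
In Situation \ref{sit}, suppose that the list of relations is empty and that $F\subset G$ and $Y'\subset\bbP(\cB)$ are smooth of the expected dimensions. Then $G_k(X)$ is smooth of the expected dimension, and a standard flip with centers $\bbP_F(\cA)$ and $\bbP_F(\cB)$ relates it to $Y'$.
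\end{corollary}
\begin{proof}
Let $a,b,c$ be the ranks of $\cA,\cB,\cC$. Then $\dim K_U=b$ and $\dim F=\dim G-c$, while both $Y$ and $Y'$ have expected dimension $\dim G+a+b-c-1$. Apply Lemma \ref{lem:flip}(3).
\end{proof}

The facts about linear spaces that we need, Lemmas \ref{lem:pencil} and \ref{lem:planes}, are known, and \cite{Sha} quotes them from the literature; see \cite{Reid,CT,DK24}. We include proofs for completeness. Both use the following observation. If the square matrices $Q_i,S_i$ are all symmetric or all skew, then the function $g\mapsto\sum_i\tr(Q_i\,gS_ig^{t})$ has derivative $M\mapsto2\sum_i\tr(M^tQ_iS_i)$ at the identity. This derivative vanishes if and only if
\begin{equation}\label{eq:matrix}
\textstyle\sum_iQ_iS_i=0.
\end{equation}

\subsection{The case of cubics}
\begin{theorem}\label{thm:cubic}
Let $X\subset\bbP^{n+1}$ be a smooth cubic and $0\leq k\leq n$. Assume that $F_k(X)$ and $F_{k+1}(X)$ are smooth of the expected dimensions, as they are for general $X$. Then $G_k(X)$ is smooth of the expected dimension, and is irreducible if $F_k(X)$ is. There is a standard flip
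\[
\begin{tikzcd}
\bbP_{F_{k+1}(X)}(\Sym^2\cU^\vee)\arrow[r,hook] & G_k(X)\arrow[r,leftrightarrow,dashed,"\text{flip}"] & \bbP_{F_k(X)}(\cQ_{k+1}) & F_{k,k+1}(X),\arrow[l,hook']
\end{tikzcd}
\]
where $F_{k,k+1}(X)=\bbP_{F_{k+1}(X)}(\cU^\vee)$ parametrizes flags $\bbP^k\subset\bbP^{k+1}\subset X$.
\end{theorem}
\begin{proof}
Take the equation $f$ of $X$ and no relations. Then $\cB=\cU^\vee$, and $\bbP(\cB)$ is the variety of flags $\ker\psi\subset U\subset V$. Since $\cC/\cA\psi=\Sym^3(\ker\psi)^\vee$, the scheme $Y'$ is the preimage of $F_k(X)$ under the projective bundle $\Fl(k+1,k+2;V)\to\Gr(k+1,V)$. So $Y'=\bbP_{F_k(X)}(\cQ_{k+1})$ is smooth of the expected dimension, and Corollary \ref{cor:ci} applies.

The hypothesis holds for general $X$ by Bertini's theorem, because cubic forms on $V$ globally generate the bundles whose sections define $F_k(X)$ and $F_{k+1}(X)$.
\end{proof}

\subsection{The case of two quadrics}
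\begin{theorem}\label{thm:quartic}
Let $X\subset\bbP^{n+2}$ be a smooth complete intersection of two quadrics, with pencil $\fQ\to\bbP^1$, and let $0\leq k<n$. Then $G_k(X)$ is smooth of the expected dimension, and there is a standard flip
\[
\begin{tikzcd}
\bbP_{F_{k+1}(X)}(\Sym^2\cU^\vee)\arrow[r,hook] & G_k(X)\arrow[r,leftrightarrow,dashed,"\text{flip}"] & \OGr(k+2,\fQ) & F_{k+1}(X)\times\bbP^1.\arrow[l,hook']
\end{tikzcd}
\]
\end{theorem}
Here $\OGr(k+2,\fQ)\subset G\times\bbP^1$ is the zero scheme of the section $(U,Q)\mapsto Q|_U$.

\begin{lemma}\label{lem:pencil}
The sections defining $F_{k+1}(X)$ and $\OGr(k+2,\fQ)$ are transverse.
\end{lemma}
\begin{proof}
Since $X$ is smooth, in suitable coordinates the pencil is spanned by the identity matrix and a diagonal matrix $D$ with distinct entries \cite[Proposition 2.1]{Reid}. View $\Sym^2U$ as the space of symmetric matrices with columns in $U$, paired with quadratic forms by the trace.

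Suppose that $(S_1,S_2)\in(\Sym^2U)^{\oplus2}$ annihilates the image of the differential at $U\in F_{k+1}(X)$. Moving $U$ by $\GL(V)$ gives $S_1+DS_2=0$, by \eqref{eq:matrix}. So $DS_2$ is symmetric, which forces $S_2$ to be diagonal. But $U$ is isotropic for the identity matrix and so contains no coordinate vector. Hence $S_2=0$ and $S_1=0$.

Suppose that $S\in\Sym^2U$ annihilates the image of the differential at $(U,Q)\in\OGr(k+2,\fQ)$. Moving $U$ gives $QS=0$, and moving $Q$ gives $\tr S=0$. The diagonal matrix $Q$ has at most one zero on its diagonal. So $S$ vanishes outside one diagonal entry, and then $S=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quartic}]
Take a basis $f_1,f_2$ of the pencil and no relations. Then $\cB=\cO^{\oplus2}$, and $f\in\cA\psi$ says that $\psi_2f_1-\psi_1f_2$ vanishes on $U$. So $Y'=\OGr(k+2,\fQ)$, and Corollary \ref{cor:ci} applies by Lemma \ref{lem:pencil}.
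\end{proof}

\subsection{The case of linear sections of \texorpdfstring{$\Gr(2,V_5)$}{Gr(2,5)}}
\begin{theorem}\label{thm:quintic}
Let $X=\Gr(2,V_5)\cap\bbP(W)$ be a smooth transverse linear section of dimension $2\leq n\leq6$, and consider the subscheme
\begin{equation}\label{eq:incidence}
Y'=\{(U,R_4) : U\subset\bw2R_4\}\subset\Gr(k+2,W)\times\Gr(4,V_5).
\end{equation}
If $n\geq3$, then $\bw2\cR_4\cap W$ is a vector bundle of rank $n$ on $\Gr(4,V_5)$, and $Y'$ is its Grassmann bundle of $(k+2)$-dimensional subspaces. For every $n$:
\begin{enumerate}
\item If $k=0$ or $1$, then $G_k(X)$ and $Y'$ are smooth, and are related by a standard flip whose centers are $\bbP_{F_{k+1}(X)}(\Sym^2\cU^\vee)$ and the preimage of $F_{k+1}(X)$ in $Y'$. They have dimension $4+(k+2)(n-k-2)$, and are irreducible unless $(n,k)=(2,1)$.
\item If $k=2$, then $G_2(X)\simeq Y'\sqcup\bbP_{F_3(X)}(\Sym^2\cU^\vee)$, and each of the two pieces is smooth and irreducible when it is nonempty.
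\item If $k\geq3$, then $G_k(X)\simeq Y'$.
\end{enumerate}
\end{theorem}

\begin{remark}
The provisos for $n=2$ do not appear in \cite[Theorem 26]{Sha}, but they are necessary. In that case $\bbP(W^\perp)\simeq\bbP^3$ meets the sixfold $\Gr(2,V_5^\vee)\subset\bbP^9$ in some point $\xi\wedge\eta$, and the dimension of $\bw2R_4\cap W$ jumps at $R_4=\ker\xi$. So the Grassmannian in Theorem \ref{thm:main}(c) must be read as \eqref{eq:incidence}. Also $G_1(X)$ then consists of five disjoint pencils of conics.
\end{remark}

We recall the Fano schemes of $\Gr(2,V_5)$; see \cite[Lemma 2.1]{DK20}. It contains no $\bbP^4$, and its lines, planes and solids $\bbP(U)$ are parametrized as follows, with $V_i\subset V_5$ of dimension $i$. The last row is for later use.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
 & lines & $\sigma$-planes & $\tau$-planes & solids\\\hline
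$U$ & $V_1\wedge V_3$ & $V_1\wedge V_4$ & $\bw2V_3$ & $V_1\wedge V_5$\\
connected component & $\Fl(1,3;V_5)$ & $\Fl(1,4;V_5)$ & $\Gr(3,V_5)$ & $\bbP(V_5)$\\
its dimension & $8$ & $7$ & $6$ & $4$\\
$\{\psi\in V_5^\vee : U\subset\bw2\ker\psi\}$ & $V_3^\perp$ & $V_4^\perp$ & $V_3^\perp$ & $0$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:planes}
If $n\geq3$, then $\bw2\cR_4\cap W$ is a vector bundle of rank $n$, and $F_2(X)$ is smooth of codimension $3(6-n)$ in $F_2(\Gr(2,V_5))$.
\end{lemma}
\begin{proof}
The space $W^\perp\subset\bw2V_5^\vee$ has dimension $6-n$. We claim that its nonzero elements have rank $4$. Indeed, a nonzero equation $\xi\wedge\eta$ vanishes on $\Gr(2,V_5)$ to order two along the plane $\Gr(2,\ker\xi\cap\ker\eta)$. If it lay in $W^\perp$, the other $5-n\leq2$ equations would have a common zero on this plane, contradicting transversality. Now $(\bw2R_4)^\perp$ consists of forms of rank at most $2$. Hence $\bw2R_4+W=\bw2V_5$ for every $R_4$, which proves the first assertion.

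If $n=3$, every surface in $X$ has degree divisible by $5$ by the Lefschetz theorem, so $F_2(X)$ is empty. Let $n\geq4$, so that $\dim W^\perp\leq2$. The scheme $F_2(X)$ is cut out of $F_2(\Gr(2,V_5))$ by a section of $(W^\perp\otimes\cU)^\vee$. Suppose that a nonzero tensor $\sum\omega_i\otimes u_i\in W^\perp\otimes U$, written with as few terms as possible, annihilates the image of the differential at $U$. Moving $U$ by $\GL(V_5)$ gives the equation $\sum\omega_iu_i=0$ between skew matrices, by \eqref{eq:matrix}.

One term is impossible, since $\omega_1$ has corank $1$ and $u_1$ has rank $2$. If there are two, then $u_1,u_2$ span a line of $\Gr(2,V_5)$, so $u_i=v\wedge v_i$ with $v,v_1,v_2$ independent. Applying the equation to covectors that vanish on $v$ gives $\omega_1v=\omega_2v=0$. The pencil $\langle\omega_1,\omega_2\rangle$ then descends to the four-dimensional space $V_5/\bbC v$, where some member has Pfaffian zero. This contradicts the claim above, so the section is transverse.
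\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quintic}]
In Situation \ref{sit} take $V=W$ and the five Pl\"ucker quadrics $f(\alpha)=\alpha\wedge\alpha\in\bw4V_5\simeq V_5^\vee$. Then $\cB=V_5^\vee\otimes\cO$ and $\bbP(\cB)=G\times\Gr(4,V_5)$, with $R_4=\ker\psi$. The kernel of contraction with $\psi$ on $\bw2V_5$ is the subbundle $\bw2\cR_4$, and on this subbundle $f$ takes values in the line $\bw4\cR_4=\langle\psi\rangle$.

Every $\alpha$ lies in some $\bw2R_4$, so $f(\alpha)\ctr\alpha=0$ identically. We take these five linear relations. The equation $\rho(\psi)=0$ then says that $\cU\subset\bw2\cR_4$, and it implies $f\in\cA\psi$. So the scheme $Y'$ of Situation \ref{sit} is \eqref{eq:incidence}, and $K_U$ is the last row of the table. For $n\geq3$, Lemma \ref{lem:planes} shows that $Y'$ is the stated Grassmann bundle. We now apply Lemma \ref{lem:flip}.

\emph{Case $k=0$.} Here $Y=X^{[2]}$ is smooth and irreducible of dimension $2n$, the scheme $F$ is smooth of dimension $2n-4$ by Proposition \ref{prop:lines}, and $\dim K_U=2$. So part (3) of Lemma \ref{lem:flip} applies.

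\emph{Case $k=1$.} If $n\geq3$, then $Y'$ is smooth and irreducible of dimension $3n-5$. By Lemma \ref{lem:planes} and the table, $F$ is smooth and $\dim_UF+\dim K_U=8-3(6-n)=3n-10$ for planes of both types. Since $\rk\cA=6$, equation \eqref{eq:count} holds and part (3) applies. If $n=2$, then $F$ is empty and $Y\simeq Y'$. This scheme is smooth of dimension $1$, being a disjoint union of complete pencils of conics on a rational surface.

\emph{Case $k\geq2$.} By the table $K_U=0$ for all $U\in F$, and $F$ is empty if $k\geq3$. So part (2) gives the stated isomorphisms. The scheme $F_3(X)\subset\bbP(V_5)$ is defined by the linear equations $\omega v=0$ for $\omega\in W^\perp$, so it is empty or a projective space. Finally, $Y'$ is a Grassmann bundle if $n\geq3$, and it is empty, like $G_k(X)$, if $n=2$.
\end{proof}

\begin{thebibliography}{BFR22}
\bibitem[BFR22]{BFR} P. Belmans, L. Fu and T. Raedschelders, \emph{Derived categories of flips and cubic hypersurfaces}, Proc. Lond. Math. Soc. 125 (2022). arXiv:2002.04940.
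\bibitem[CHL18]{CHL} K. Chung, J. Hong and S. Lee, \emph{Geometry of moduli spaces of rational curves in linear sections of Grassmannian $\Gr(2,5)$}, J. Pure Appl. Algebra 222 (2018).
\bibitem[CL23]{CL} K. Chung and S. Lee, \emph{Conics in quintic del Pezzo varieties}. arXiv:2305.08106.
\bibitem[CT22]{CT} J.-L. Colliot-Th\'el\`ene, \emph{Retour sur l'arithm\'etique des intersections de deux quadriques}, with an appendix by A. Kuznetsov. arXiv:2208.04121.
\bibitem[DK20]{DK20} O. Debarre and A. Kuznetsov, \emph{Gushel--Mukai varieties: intermediate Jacobians}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020). arXiv:2002.05620.
\bibitem[DK24]{DK24} O. Debarre and A. Kuznetsov, \emph{Quadrics on Gushel--Mukai varieties}. arXiv:2409.03528.
\bibitem[GS14]{GS} S. Galkin and E. Shinder, \emph{The Fano variety of lines and rationality problem for a cubic hypersurface}. arXiv:1405.5154.
\bibitem[JL18]{JL} Q. Jiang and N. C. Leung, \emph{Derived category of projectivizations and flops}. arXiv:1811.12525.
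\bibitem[KP22]{KP} A. Kuznetsov and Yu. Prokhorov, \emph{On higher-dimensional del Pezzo varieties}. arXiv:2206.01549.
\bibitem[Rei72]{Reid} M. Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, Cambridge, 1972.
\bibitem[Sha26]{Sha} S. Shah, \emph{Flips for spaces of quadrics on del Pezzo varieties}. arXiv:2602.07366.
\bibitem[Tha96]{Tha} M. Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996).
\bibitem[Ver99]{Ver} P. Vermeire, \emph{Results on secant varieties leading to a geometric flip construction}. arXiv:math/9902118.
\bibitem[Voi17]{Voi} C. Voisin, \emph{On the universal $\mathrm{CH}_0$ group of cubic hypersurfaces}, J. Eur. Math. Soc. 19 (2017).
\end{thebibliography}
\end{document}
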